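\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\usepackage{hyperref}

\begin{document}
\title{\Large\bf Gaussian noise destroys the interface in the stochastic two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract.} We study the free boundary of the two-phase Stefan problem driven by an additive, spatially smooth L\'evy noise. We prove that there is no sharp interface wherever the noise has a Gaussian component, however weak. In every dimension and for every initial datum in $L^2$, almost surely and at almost every time, water and ice touch only along a set of zero $(n-1)$-dimensional measure. Up to such a set, every jump of the liquid fraction is at rest inside an open mushy region. The phases are separated in the same way under every invariant measure. In contrast, a nearly spherical interface heated uniformly by an $\alpha$-stable process with $\alpha<2$ is sharp at any given small time with probability close to one.

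\vspace{3mm} {\bf Keywords.} Stochastic two-phase Stefan problem; Free boundary; Mushy region; L\'evy noise; De Giorgi iteration; Invariant measure.
\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the free boundary in the two-phase Stefan problem with a random heat source:
\begin{equation}\label{classical}
\begin{cases}
d\theta=\Delta\theta\,dt+dL_t&\text{in the water }\{\theta>0\},\\
a^{-1}d\theta=\Delta\theta\,dt+dL_t&\text{in the ice }\{\theta<0\},\\
\rho V=|\nabla\theta^+|-|\nabla\theta^-|&\text{on the interface }\{\theta=0\},\\
\theta=0&\text{on }\partial D.
\end{cases}
\end{equation}
Here $D\subset\R^n$ is a bounded domain, $\theta$ is the temperature (multiplied in the ice by the conductivity $a>0$), $\rho>0$ is the latent heat, $V$ is the speed at which the interface advances into the ice, and $L$ is a L\'evy process. As in the deterministic theory, solutions are constructed for the enthalpy $X$, which determines $\theta=\beta(X)$ and satisfies
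\begin{equation}\label{eq}
dX(t)=\Delta\beta(X(t))\,dt+dL_t,\qquad \beta(X)|_{\partial D}=0,\qquad X(0)=x,
\end{equation}
where
\[
\beta(y)=(y-\rho)^+-ay^-.
\]
System \eqref{classical} presupposes that water and ice meet along a surface. Equation \eqref{eq} does not: it allows a \emph{mushy region} $\{0<X<\rho\}$, in which the material is partly molten. The first question about the free boundary is therefore whether the solution of \eqref{eq} has an interface at all.

Without noise the answer is well understood. Smooth, compatible and nondegenerate data give a classical solution for a short time \cite{Mei}, and in the absence of sources the mushy region cannot grow \cite{GZ}; see \cite{PV} for recent progress on its stability. A deterministic source can create mush by warming the bulk of the ice to the melting point \cite{Att,BMP,Mei}, and in the situation of \cite{BMP} this mush disappears again in finite time.

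For the stochastic equation, Barbu and Da Prato \cite{BD} obtained well-posedness and invariant measures in the case of Wiener noise; see also \cite{BDR,LR}. Ge, Shang, Zhai and Zhang \cite{GSZZ} proved ergodicity for pure jump noise and showed that $\beta(X)\in H^1_0(D)$ under the invariant measure, motivated by the question of how the phase transition takes place across the interface. Other works treat numerical schemes \cite{DKL}, moving hypersurfaces \cite{PWZZ}, transport noise with a smoothed enthalpy \cite{CFG}, and vanishing latent heat \cite{CEGH}. In the one-dimensional models of \cite{KZS,KM} a sharp interface is imposed, and the noise vanishes on it. We know of no earlier result that decides whether the phases of \eqref{eq} meet along an interface.

We show that the answer depends on the type of the noise. The results and the ideas behind them are as follows.

\vskip 0.3cm
$\bullet$ Gaussian noise separates the phases (Theorem \ref{main}). In the region where $L$ has a Gaussian component, for almost every time, the set where water and ice touch has zero $(n-1)$-dimensional measure, and an open mushy region lies between the phases. Moreover, almost every point at which the liquid fraction jumps is inside this region and does not move. This holds for every $n$, every $x\in L^2(D)$ and every noise intensity. Thus, although the solution converges to the deterministic one as the noise tends to zero, it never has the structure \eqref{classical}. The separation also holds for the stationary solutions (Corollary \ref{inv}).

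The proof rests on the fact that Brownian motion is critical for the interface. Over a time $r^2$ it changes the temperature by an amount of order $r$, which should also be the size of the temperature within distance $r$ of the interface. Since no regularity of the free boundary is available, we prove the latter statement in an averaged form, by keeping a cross term in the energy inequality that is usually discarded (Lemma \ref{energy}). We then construct one heating profile, a fast cooling followed by a pause and a partial reheating, which removes one of the two phases from \emph{every} ball on which this cross term is not too large (Proposition \ref{remove}). The noise reproduces this profile, with arbitrarily large amplitude, at infinitely many scales before a typical time.

\vskip 0.3cm
$\bullet$ Pure jump noise need not do so (Theorem \ref{jump}). Suppose that a nearly spherical piece of ice is heated uniformly by a pure jump process of Blumenthal--Getoor index less than $2$. Then at a given small time, with high probability, there is no mush near the ice and the phases meet along a Lipschitz hypersurface. The proof is an induction over scales, which shows that the heat flux removes the mush faster than the jumps create it. For stable heating the threshold is therefore exactly $\alpha=2$.

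\vskip 0.3cm
Section 2 contains the setting, the main results and some examples. Section 3 is devoted to estimates which hold for each fixed path of the noise. Theorem \ref{main} is proved in Section 4 and Theorem \ref{jump} in Section 5.

The letters $C,c$ stand for positive constants which need not be the same at each occurrence. Inequalities between functions of the space variable are meant almost everywhere.

\section{Framework and the main results}

\subsection{Stochastic Stefan problem}

Let $D\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary. We write $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(D)$, and $\|\cdot\|_{-1}$ for the norm of $H^{-1}(D)$. Further, $e^{t\Delta}$ is the Dirichlet heat semigroup, $K_r=(I-r^2\Delta)^{-1}$ is the Dirichlet resolvent, $\Hs$ is the Hausdorff measure, and $\Lambda=1+\max\{1,a\}$.

Let $\mathsf H$ be a separable Hilbert space continuously embedded in $C^2(\overline D)$, for instance $H^s(D)$ with $s>2+n/2$. We normalize its norm so that $|z|,|\nabla z|,|\Delta z|\le\|z\|$ on $D$. The noise $L$ is an $\mathsf H$-valued L\'evy process with L\'evy measure $\nu$ and completed natural filtration $(\mathcal F_t)$. No moments are assumed. We write $L=W+J$, where $W$ is a Wiener process and $J$ is an independent L\'evy process without Gaussian part. The Gaussian part acts on the open set
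\[
D_q:=\{\xi\in D:\ q(\xi)>0\},\qquad q(\xi):=\E\,W_1(\xi)^2 .
\]

\begin{defn}\label{sol}
Let $x\in L^2(D)$. We say that $X=Y+L$ solves \eqref{eq} if, for every $T$, the function $Y$ belongs to $C([0,T];H^{-1}(D))\cap L^2(0,T;L^2(D))$ and
\[
\langle Y(t),\varphi\rangle=\langle x,\varphi\rangle+\int_0^t\langle\beta(X(s)),\Delta\varphi\rangle\,ds,\qquad \varphi\in H^2(D)\cap H^1_0(D).
\]
\end{defn}

For each c\`adl\`ag path $L$ there is exactly one solution. This is the standard theorem on monotone equations, applied to $Y'=\Delta\beta(Y+L_t)$ in the triple $L^2(D)\subset H^{-1}(D)\subset (L^2(D))^*$; see \cite[Example 4.1.11 and Theorem 4.2.4]{LR}. The strong solutions of \cite{BD,GSZZ} are solutions in this sense. By Section 3.1, $X$ is adapted, takes values in $L^2(D)$ and is weakly right continuous there.

Put $\theta=\beta(X)$, and let $\chi=\min\{X^+,\rho\}/\rho$ be the liquid fraction. Let $\mathcal S^\pm$ be the essential supports of $\theta^\pm$ in $(0,\infty)\times D$, and let $\mathcal S_t^\pm\subset D$ be their sections at time $t$. These sections are relatively closed, and $\supp\theta^\pm(t)\subset\mathcal S^\pm_t$ by weak right continuity. We define
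\begin{gather*}
\Gamma_t:=\mathcal S_t^+\cap\mathcal S_t^-,\qquad \mathcal M_t:=D\setminus(\mathcal S_t^+\cup\mathcal S_t^-),\\
\mathcal T_t:=\Big\{\xi\in D:\ \liminf_{r\to0}r^{-n}\!\int_{B_r(\xi)}\!\chi(t)>0,\ \ \liminf_{r\to0}r^{-n}\!\int_{B_r(\xi)}\!(1-\chi(t))>0\Big\}.
\end{gather*}
The \emph{contact set} $\Gamma_t$ contains all points at which water and ice touch. The \emph{transition set} $\mathcal T_t$ contains all jump points of $\chi(t)$. For a classical solution of \eqref{classical}, both sets are the interface. The open set $\mathcal M_t$ consists of the points $\xi$ such that $\theta=0$ in a space-time neighbourhood of $(t,\xi)$. Near such a point $X-L$ does not depend on time, so the discontinuities of $X$ are at rest.

\subsection{Main results}

\begin{thm}\label{main}
Let $x\in L^2(D)$. Almost surely, for almost every $t>0$:\\
$\rm(i)$ $\Hs(\Gamma_t\cap D_q)=0$;\\
$\rm(ii)$ $\Hs\big((\mathcal T_t\setminus\mathcal M_t)\cap D_q\big)=0$;\\
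$\rm(iii)$ every connected open set $O\subset D_q$ on which $\theta(t)$ takes both signs meets $\mathcal M_t$, and $0<X(t)<\rho$ almost everywhere on $\mathcal M_t\cap D_q$.
\end{thm}

For $n=1$, the sets in (i) and (ii) are empty. The theorem gives the following information on invariant measures, which exist for Wiener noise by \cite{BD}.

\begin{cor}\label{inv}
Let $\mu$ be an invariant probability measure of \eqref{eq} on $L^2(D)$. Then $\mu$-almost every $y$ satisfies
\[
\Hs\big(\supp\beta(y)^+\cap\supp\beta(y)^-\cap D_q\big)=0,
\]
and every connected open subset of $D_q$ on which $\beta(y)$ takes both signs contains a ball on which $0<y<\rho$.
\end{cor}

For the result in the opposite direction we use two conditions.\\
(\textbf{C1}): $L_t=\ell_t\one_D$, where $\ell$ is a real L\'evy process without Gaussian part whose L\'evy measure integrates $|z|^p\wedge1$ for some $p<2$.\\
(\textbf{C2}): $\overline B_2\subset D$, $x\in L^\infty(D)$, and $\beta(x)=|\xi|^2-1+f$ on $B_2$, where $f\in C^1(\overline B_2)$ and $|f|,|\nabla f|\le\varepsilon_0$.

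\begin{thm}\label{jump}
There is $\varepsilon_0=\varepsilon_0(n,a,p)>0$ such that, under {\rm(\textbf{C1})} and {\rm(\textbf{C2})}, the following holds with probability tending to $1$ as $t\to0$. There is a closed Lipschitz hypersurface $\Sigma\subset B_{3/2}$ such that $\theta(t)<0$ inside $\Sigma$ and $\theta(t)>0$ in the rest of $B_{3/2}$. In particular, $\Sigma\subset\Gamma_t$ and $\mathcal M_t\cap B_{3/2}=\emptyset$.
\end{thm}

\begin{rmk}\rm
We assume more spatial regularity of the noise than \cite{BD,GSZZ}. We do not know whether $\Gamma_t\cap D_q$ is empty for almost every $t$ when $n\ge2$. Theorem \ref{jump} shows that the Gaussian part in Theorem \ref{main} cannot be replaced by a stable one. It does not cover general interfaces, non-uniform heating, or pure jump noise of index $2$.
\end{rmk}

\subsection{Examples}

Below $\mathrm w,\mathrm w^1,\mathrm w^2,\dots$ are independent real Brownian motions.

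\textbf{Example 1: Wiener noise.} We have $D_q=D$ if $W_t=\mathrm w_t\,g$ with $g\in C^2(\overline D)$ positive in $D$. The same holds for $W_t=\sum_j\sigma_j\mathrm w^j_te_j$, where $-\Delta e_j=\lambda_je_j$ is the Dirichlet eigenbasis, $\sigma_1\ne0$, and $\sum_j\sigma_j^2\lambda_j^s<\infty$ for some $s>2+n/2$.

\textbf{Example 2: Noise vanishing on the interface.} Let $D=(-1,1)$, $a=1$ and $L_t=\mathrm w_t\sin\pi\xi$. Let $dz=-\pi^2z\,dt+d\mathrm w$ with $z_0=1$. Until $z$ hits zero, $X=\rho\one_{\{\xi>0\}}+z_t\sin\pi\xi$ is a solution with a sharp interface at $0$. So the restriction to $D_q$ in Theorem \ref{main} is necessary.

\textbf{Example 3: A ball of ice under stable heating.} Let $D=B_3$, let $x$ be radial and satisfy (\textbf{C2}) with $f=0$, and let $L=\ell\one_D$, where $\ell$ is $\sigma>0$ times a symmetric $\alpha$-stable process. If $\alpha<2$, Theorem \ref{jump} applies. Let $\alpha=2$. By Lemma \ref{cone}, as long as $t$ and $\sup_{[0,t]}|\ell|$ are small, the set $\{X(t)-\ell_t\le\rho/2\}\cap B_{3/2}$ is a ball, and its boundary lies in $\mathcal T_t$. By Theorem \ref{main} (ii) and rotational symmetry, its radius is constant in a neighbourhood of almost every time. Yet this radius converges to that of the deterministic front as $\sigma\to0$, by \eqref{stab} and Lemma \ref{nomush}. The whole motion of the front thus takes place on a closed null set of times.

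\section{Pathwise estimates}

In this section $L$ is a fixed c\`adl\`ag path in $\mathsf H$ with $L_0=0$. We state the results for the initial time $0$. They apply from any later time $s$, with $X(s)$ and $L_{s+\cdot}-L_s$ in place of $x$ and $L$. We also use the scaling
\begin{equation}\label{scale}
\tilde X(u,\zeta)=\frac{X(s+r^2u,\xi_0+r\zeta)}{A},\qquad \tilde L_u(\zeta)=\frac{(L_{s+r^2u}-L_s)(\xi_0+r\zeta)}{A},
\end{equation}
which gives a solution on $(D-\xi_0)/r$ with latent heat $\rho/A$ and turns $K_r$ into $K_1$.

\subsection{Approximating equations}

For $\epsilon\in[0,1]$ let $\beta_\epsilon=\beta+\epsilon I$.

\begin{lem}\label{stability}
Let $X'=Y'+L'$ solve \eqref{eq} with $\beta_\epsilon,x',L'$ in place of $\beta,x,L$. Then
\begin{multline}\label{stab}
\sup_{[0,T]}\|Y'-Y\|_{-1}^2+\int_0^T\big(|\beta(X')-\beta(X)|_2^2+\epsilon|X'|_2^2\big)dt\\
\le C\|x'-x\|_{-1}^2+C\int_0^T\big(|L'-L|_2^2+\epsilon|X|_2^2\big)dt.
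\end{multline}
\end{lem}

\begin{proof}
The derivative of $\frac12\|Y'-Y\|_{-1}^2$ is
\[
-\langle\beta(X')-\beta(X)+\epsilon X',\,X'-X-(L'-L)\rangle.
\]
Use $(\beta(y)-\beta(y'))(y-y')\ge\Lambda^{-1}(\beta(y)-\beta(y'))^2$ and Young's inequality.
\end{proof}

In particular $Y(t)$ depends continuously on $x$ and $L|_{[0,t]}$, so the solution is adapted.

Fix $T$. For $\epsilon>0$ choose a right continuous step function $L_\epsilon$ with $\sup_{[0,T]}\|L_\epsilon-L\|\le\epsilon$ and $L_\epsilon(t)\in L([0,t])$. Let $X_\epsilon=Y_\epsilon+L_\epsilon$ be the solution with data $\beta_\epsilon,x,L_\epsilon$. Between the jumps of $L_\epsilon$ it solves a uniformly parabolic equation without source. Hence $Y_\epsilon$ is continuous in $L^2(D)$, $X_\epsilon\in L^2(0,T;H^1_0(D))$, and $\partial_tY_\epsilon=\Delta\beta_\epsilon(X_\epsilon)$ is square integrable away from $0$ and the jump times. By \eqref{stab},
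\begin{equation}\label{conv}
X_\epsilon(t)\to X(t)\ \text{in }H^{-1}(D),\qquad \beta(X_\epsilon),\,\beta_\epsilon(X_\epsilon)\to\theta\ \text{in }L^2((0,T)\times D).
\end{equation}

\begin{lem}\label{heat}
Let $\omega=\sup_{[0,t]\times D}(|L|+|\Delta L|)$.\\
$\rm(i)$ With $C$ depending only on $a$,
\[
(X(t)-\rho)^+\le e^{t\Delta}(x-\rho)^++C(1+t)\omega,\qquad X(t)^-\le e^{at\Delta}x^-+C(1+t)\omega.
\]
$\rm(ii)$ If $\omega\le\rho/2$ and $0\le\varphi\in C_c^\infty(D)$, then
\[
\int_D\varphi\,(\rho-X(t))^+\le\int_D\varphi\,\big((\rho-x)^++2\omega\big)+\int_0^t\!\!\int_D|\Delta\varphi|\,\theta^-.
\]
\end{lem}

\begin{proof}
Let $k$ be a constant such that $\beta_\epsilon$ is affine, with slope $b$, on $[k-\omega,k+\omega]$. The function $v=\beta_\epsilon(X_\epsilon)-\beta_\epsilon(k+L_\epsilon)$ has the sign of $Y_\epsilon-k$, and $\partial_tY_\epsilon=\Delta v+b\Delta L_\epsilon$. Kato's inequality gives
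\begin{equation}\label{kato}
\partial_t(Y_\epsilon-k)^\pm\le\Delta v^\pm+b\omega .
\end{equation}
For $k=\rho+\omega$ we have $v^+=(1+\epsilon)(Y_\epsilon-k)^+\in H_0^1(D)$. For $k=-\omega$ we have $v^-=(a+\epsilon)(Y_\epsilon-k)^-\in H^1_0(D)$. The maximum principle yields (i) for $X_\epsilon$, with diffusivities $1+\epsilon$ and $a+\epsilon$, and we pass to the limit by \eqref{conv}. It also follows that $X_\epsilon(t)\to X(t)$ weakly in $L^2(D)$.

For (ii) take $k=\rho-\omega$. Then $b=\epsilon$ and $v^-\to\theta^-$ in $L^2$. Integrate \eqref{kato} against $\varphi$, and use weak lower semicontinuity and $(\rho-X)^+\le(Y-k)^-+2\omega$.
\end{proof}

By (i), $X$ is locally bounded in time with values in $L^2(D)$, and hence weakly right continuous.

\subsection{A local maximum principle}

For a short time, an upper bound for $X$ on a ball follows the noise, even when the noise carries it across the melting point. The proof is a De Giorgi iteration, in the tradition of \cite{CE,DiB}. The corners of $\beta$ produce an additional term, which we control by averaging over the levels.

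\begin{lem}\label{DG}
There is $c_*>0$, depending only on $n$ and $a$, with the following property. Let $\overline B_2\subset D$, $k\in\R$, $N\ge0$, and $|\nabla L|,|\Delta L|\le1$ on $[0,t]\times B_2$.\\
$\rm(i)$ If $x\le k$ on $B_2$, $k+L\ge\rho-N$ on $[0,t]\times B_2$, and
\[
\int_0^t\!\!\int_{B_2}(1+N+\theta^+)^2<c_*,
\]
then $X(u)\le k+1+L_u$ on $B_1$ for all $u\in[0,t]$.\\
$\rm(ii)$ If $x\ge k$ on $B_2$, $k+L\le N$ on $[0,t]\times B_2$, and the same integral bound holds for $\theta^-$, then $X(u)\ge k-1+L_u$ on $B_1$ for all $u\in[0,t]$.
\end{lem}

\begin{proof}
We prove (i); the same argument applied to $-X$ gives (ii). Taking $c_*\le|B_2|$, we have $t\le1$. By \eqref{conv}, it suffices to treat $X_\epsilon$ for small $\epsilon$. We omit this index and write $b=\beta_\epsilon$, so that $0<b'\le\Lambda$.

\textbf{Step 1: Energy estimate.} For $l\ge k$ put
\begin{gather*}
Z_l=(Y-l)^+,\qquad G_l=\big(b(X)-b(l+L)\big)^+,\\
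g_l=b'(l+L)\one_{\{Y>l\}},\qquad F_l=\int_l^\infty G_{l'}\,dl'.
\end{gather*}
Then $G_l=\int_l^\infty g_{l'}\,dl'$, $G_l\le\Lambda Z_l$ and $F_l\le Z_lG_l$. By the chain rule, and then by integration in $l$,
\[
\one_{\{Y>l\}}\nabla b(X)=\nabla G_l+g_l\nabla L,\qquad Z_l\nabla b(X)=\nabla F_l+G_l\nabla L .
\]
Let $\varphi\in C_c^\infty(B_2)$. Testing $\partial_uY=\Delta b(X)$ with $\varphi^2Z_l$ and using these identities, we get
\begin{multline*}
\frac12\frac{d}{du}\int\varphi^2Z_l^2+\int_{\{Y>l\}}\varphi^2\,\nabla b(X)\cdot\nabla X\\
=\int\Big(\varphi^2g_l|\nabla L|^2-G_l\,{\rm div}(\varphi^2\nabla L)+F_l\,\Delta(\varphi^2)-G_l\nabla L\cdot\nabla(\varphi^2)\Big).
\end{multline*}
Moreover,
\[
\one_{\{Y>l\}}\nabla b(X)\cdot\nabla X\ge\Lambda^{-1}|\nabla G_l+g_l\nabla L|^2\ge(2\Lambda)^{-1}|\nabla G_l|^2-g_l.
\]
Since $Z_l(0)=0$ on $B_2$, it follows that
\begin{equation}\label{cacc}
\sup_{[0,t]}\int\varphi^2Z_l^2+\int_0^t\!\!\int|\nabla(\varphi G_l)|^2\le C\|\varphi\|_{C^2}^2\int_0^t\!\!\int_{\supp\varphi}\big(g_l+(1+Z_l)G_l\big).
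\end{equation}

\textbf{Step 2: Iteration.} For $j\ge0$ let $k_j=k+1-2^{-j}$, $B^j=B_{1+2^{-j}}$, and
\[
U_j=\int_0^t\!\!\int_{B^j}(1+Z_{k_j})G_{k_j}.
\]
Because $\int_{k_j}^\infty g_l\,dl=G_{k_j}$, there is a level $l\in(k_j,k_j+2^{-j-2})$ with $\int_0^t\int_{B^j}g_l\le2^{j+2}U_j$. Let $\varphi\in C_c^\infty(B^j)$ be a standard cut-off equal to $1$ on $B^{j+1}$. The left side of \eqref{cacc} is then at most $C^{j+1}U_j$.

Fix $\kappa>2$ with $H^1_0(B_2)\subset L^\kappa(B_2)$, and let $\kappa'<2$ be the conjugate exponent. On $\{Y>k_{j+1}\}$ we have $Z_l\ge2^{-j-2}$, so $(1+Z_{k_{j+1}})^{\kappa'}\le C^{j+1}Z_l^2$ there. By the H\"older and Sobolev inequalities,
\[
U_{j+1}\le\int_0^t\|\varphi G_l\|_{L^\kappa}\,du\ \sup_{[0,t]}\Big(C^{j+1}\int\varphi^2Z_l^2\Big)^{1/\kappa'}\le C^{j+1}U_j^{\frac12+\frac1{\kappa'}} .
\]
The exponent exceeds $1$, so $U_j\to0$ if $U_0$ is below a constant depending only on $n$ and $a$. Now $Z_k\le N+\beta(X_\epsilon)^+$, so $U_0\le\Lambda c_*$ for small $\epsilon$ by \eqref{conv}. For small $c_*$ we obtain $G_{k+1}=0$ on $(0,t)\times B_1$, that is, $Y\le k+1$ there.
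\end{proof}

\begin{lem}\label{short}
Let $x\le k$ on an open set $O\subset D$, let $O'\Subset O$ and $\eta>0$. There is $t_0>0$, independent of the path $L$, such that $X\le k+\eta$ on $[0,t]\times O'$ whenever $t\le t_0$ and $\sup_{[0,t]}\|L\|\le t_0$. The analogous statement holds for lower bounds.
\end{lem}

\begin{proof}
Cover $O'$ by finitely many balls $B_r(\xi_0)$ with $\overline B_{2r}(\xi_0)\subset O$. Apply Lemma \ref{DG} after the scaling \eqref{scale} with $s=0$ and $A=\eta/2$. By Lemma \ref{heat} (i), the integral in Lemma \ref{DG} is $O(t)$, uniformly over the paths considered.
\end{proof}

\subsection{Removing one of the phases}

For $\tau\in(0,1/6)$ let $h:[0,1]\to\R$ be the continuous function with
\begin{equation}\label{profile}
h=0\ \text{on }[0,1-3\tau],\qquad h=-8\ \text{on }[1-2\tau,1-\tau],\qquad h(1)=-4,
\end{equation}
which is affine on the two remaining intervals.

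\begin{prop}\label{remove}
Let $m\ge1$. There are $\tau,\delta_0,C_0>0$, depending only on $n,a,m$, with the following property. Let $0<\delta\le\delta_0$, $\rho\ge1/\delta$ and $B_5\subset D$. Assume that\\
$\rm(H1)$ $|L|\le m$ and $|\nabla L|,|\Delta L|\le\delta$ on $[0,1]\times D$;\\
$\rm(H2)$ $|L-h|\le\delta$ on $[0,1]\times B_5$;\\
$\rm(H3)$ $|L_u-L_{u'}|\le\delta$ on $D$ if $u,u'\in[0,1-3\tau]$ or $u,u'\in[1-2\tau,1-\tau]$;\\
$\rm(H4)$ $\int_{B_4}\big((\rho-x)^+K_1\beta(x)^++x^+K_1\beta(x)^-\big)\le\delta^2\rho$.\\
Then one of the following holds:\\
$\rm(a)$ $X\le\rho-1$ on $[1-\tau/8,1]\times B_1$;\\
$\rm(b)$ $X\ge1$ on $[1-\tau/8,1]\times B_1$, and $\int_{B_1}(\rho-X(1))^+\le C_0\delta\rho$.
\end{prop}

\begin{proof}
The constants $C$ below depend only on $n,a,m$. We choose first $\tau$ and then $\delta_0$ small. For $0\le f\in L^2(D)$ and $b\in\{1,a\}$,
\begin{equation}\label{harnack}
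\sup_{0\le u\le1}\int_{B_4}e^{bu\Delta}f+\sup_{[1/2,1]\times B_4}e^{bu\Delta}f\le C\mathop{\rm ess\,inf}_{B_4}K_1f .
\end{equation}
Indeed, $K_1f\ge c\int_\Lambda^{\Lambda+1}e^{u'\Delta}f\,du'$, and each term on the left is at most $C\inf_{B_4}e^{u'\Delta}f$ for $u'\in[\Lambda,\Lambda+1]$. For the first term this holds because the heat kernel of $D$ dominates that of $B_5$. For the second it is the parabolic Harnack inequality in $B_5$.

\textbf{Case 1:} $\int_{B_4}(\rho-x)^+\ge\delta\rho$. In this case the water is barely above the melting point, and the cooling removes it. By (H4) and \eqref{harnack}, $e^{u\Delta}(x-\rho)^+\le C\delta$ on $[1/2,1]\times B_4$. Lemma \ref{heat} (i), with (H1) and (H3), gives
\[
X(1-3\tau)\le\rho+C\delta\le\rho+1\ \text{on }B_4,\qquad \theta^+\le C\ \text{on }[1/2,1]\times B_4 .
\]
Apply Lemma \ref{DG} (i) on $[1-3\tau,1]$ with $k=\rho+1$ and $N=2m$. The integral there is at most $C\tau<c_*$. By (H2), $X(u)\le\rho+2+h(u)+2\delta$ on $B_1$. Since $h\le-4$ on $[1-\tau,1]$, this proves (a).

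\textbf{Case 2:} $\int_{B_4}(\rho-x)^+<\delta\rho$. In this case there is little ice. It warms up during the pause, and the reheating removes it. We have $\int_{B_4}x^+\ge\rho(|B_4|-\delta)\ge c\rho$. So (H4), \eqref{harnack} and Lemma \ref{heat} (i) give
\begin{equation}\label{icebound}
\int_0^1\!\!\int_{B_4}\theta^-\le C,\qquad e^{au\Delta}x^-+X(u)^-\le C\ \text{on }[1/2,1]\times B_4 .
\end{equation}
Use Lemma \ref{heat} (ii) with a cut-off supported in $B_4$ and equal to $1$ on $B_3$. As $\delta\rho\ge1$,
\begin{equation}\label{littleice}
\int_{B_3}(\rho-X(u))^+\le\delta\rho+C\le C_0\delta\rho,\qquad u\in[0,1].
\end{equation}
Thus $|\{X(u)<0\}\cap B_3|\le C_0\delta$. By \eqref{icebound}, the function $f=X(1-2\tau)^-$ satisfies $\int_{B_3}f\le C\delta$.

Let $v(u)=e^{au\Delta}(\one_{D\setminus B_3}f)$. Since $f\le e^{a(1-2\tau)\Delta}x^-+C$ on $D$, \eqref{icebound} shows that $v\le C$ on $[0,\tau]\times B_4$. Also $v(0)=0$ on $B_3$. For $\zeta\in B_2$, comparison with $C(|\xi-\zeta|^2+2nau)$ in $B_1(\zeta)$ gives $v(\tau,\zeta)\le C\tau$. By Lemma \ref{heat} (i) on $[1-2\tau,1-\tau]$ and (H3),
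\[
X(1-\tau)^-\le e^{a\tau\Delta}f+C\delta\le C\tau^{-n/2}\delta+C\tau+C\delta\le1\quad\text{on }B_2 .
\]
Finally apply Lemma \ref{DG} (ii) on $[1-\tau,1]$ with $k=-1$ and $N=2m$; the integral is at most $C\tau$ by \eqref{icebound}. We get $X(u)\ge-2+(h(u)+8)-2\delta$ on $B_1$. Since $h\ge-9/2$ on $[1-\tau/8,1]$, this and \eqref{littleice} prove (b).
\end{proof}

\section{Separation of the phases by Gaussian noise}

The assertions of Theorem \ref{main} at time $t$ concern only the solution up to a time slightly larger than $t$. The first time at which $L$ has a jump of norm larger than $N$ tends to infinity with $N$. We may therefore assume in the proof that the jumps of $L$ are bounded. Then $L_t-t\,\E L_1$ is a square integrable martingale, and $\E\int_0^T|X|_2^2\,dt<\infty$ by Lemma \ref{heat} (i).

\subsection{An interaction estimate}

For $y\in L^2(D)$ and $r>0$ put
\[
i_r(y)=(\rho-y)^+K_r\beta(y)^++y^+K_r\beta(y)^-,\qquad I_r(y)=r^{-2}\int_Di_r(y).
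\]
At a smooth interface, the limit of $I_r$ as $r\to0$ is proportional to the integral of $|\nabla\theta^+|+|\nabla\theta^-|$ over the interface. The next lemma is thus a bound on the heat flux which needs no interface. The symmetrization in its proof is a known device for $L^2$ estimates; see \cite{RW}.

\begin{lem}\label{energy}
For every $T$ we have $\sup_{r>0}\E\int_0^TI_r(X(s))\,ds<\infty$.
\end{lem}

\begin{proof}
Let $X_j,\theta_j$ be the coefficients of $X,\theta$ in the Dirichlet eigenbasis, and let $b_j,\sigma_j^2$ be the mean and the variance of $\langle L_1,e_j\rangle$. By It\^o's formula,
\[
\E X_j(T)^2+2\lambda_j\E\int_0^T\theta_jX_j\,ds=\langle x,e_j\rangle^2+2b_j\E\int_0^TX_j\,ds+\sigma_j^2T .
\]
Multiply by $(1+r^2\lambda_j)^{-1}$ and sum over $j$. This gives
\[
2r^{-2}\,\E\int_0^T\langle\theta,(I-K_r)X\rangle\,ds\le C,
\]
with $C$ independent of $r$. The kernel $k_r$ of $K_r$ is symmetric and nonnegative, $K_r\one\le1$, and $\theta X\ge0$. Hence
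\[
2\langle\theta,(I-K_r)X\rangle\ge\iint k_r(\xi,\zeta)\big(\theta(\xi)-\theta(\zeta)\big)\big(X(\xi)-X(\zeta)\big)\,d\xi\,d\zeta .
\]
It remains to observe that, for real $y$ and $y'$,
\[
(\beta(y)-\beta(y'))(y-y')\ge\beta(y)^+(\rho-y')^++\beta(y)^-(y')^+ .
\]
The right side vanishes unless $y>\rho>y'$ or $y<0<y'$, and in these two cases the inequality holds factor by factor.
\end{proof}

\subsection{Recurrence of the heating profile}

For $\xi_*\in D_q$ let
\[
g_{\xi_*}=\E[W_1(\xi_*)W_1]/q(\xi_*)\in\mathsf H .
\]
Then $g_{\xi_*}(\xi_*)=1$ and $\|g_{\xi_*}\|^2\le\E\|W_1\|^2/q(\xi_*)$. Put $r_j=2^{-j}$.

\begin{lem}\label{recur}
Let $g=g_{\xi_*}$, let $h$ be as in \eqref{profile}, and let $\delta>0$. Almost surely, for almost every $t>0$, there is $N\in\mathbb N$ such that for every $R\in\mathbb N$ infinitely many $r\in\{r_j\}$ satisfy
\begin{equation}\label{good}
I_r(X(t-r^2))\le N,\qquad\sup_{0\le u\le1}\Big\|\frac{L_{t-r^2+r^2u}-L_{t-r^2}}{Rr}-h(u)g\Big\|\le\frac\delta2 .
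\end{equation}
\end{lem}

\begin{proof}
Fix $t,N,R$. Let $E_j$ and $P_j$ be the two events in \eqref{good} for $r=r_j$.

We first show that $\PP(P_j)\ge c>0$ for large $j$. The process $r^{-1}W_{r^2\cdot}$ has the law of $W$. Write $W_u=W_u(\xi_*)g+W'_u$. The Wiener process $W'$ is independent of the nondegenerate real Brownian motion $W(\xi_*)$. With positive probability $W'$ is uniformly small on $[0,1]$ and $W(\xi_*)$ is uniformly close to $Rh$. So it suffices to know that $r^{-1}\sup_{u\le r^2}\|J_u\|\to0$ in probability. For any $\eta>0$, the compensated jumps of norm at most $\eta$ contribute a term whose second moment is at most $4\int_{\|z\|\le\eta}\|z\|^2\nu(dz)$. With probability tending to one, the rest of $J$ is a constant drift on $[0,r^2]$. Letting $r\to0$ and then $\eta\to0$ proves the claim.

The event $E_j$ belongs to $\mathcal F_{t-r_j^2}$, and $P_j$ is independent of this $\sigma$-field. For $Q_i=\bigcup_{j\ge i}(E_j\cap P_j)$ and large $j$ we therefore have
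\[
\PP(Q_i\,|\,\mathcal F_{t-r_j^2})\ge c\,\one_{E_j}.
\]
Since $L_t=L_{t-}$ almost surely, the left side tends to $\one_{Q_i}$ as $j\to\infty$, by L\'evy's zero-one law. Hence, almost surely, if $E_j$ occurs infinitely often, then so does $E_j\cap P_j$. This holds for all $N$ and $R$ simultaneously.

Finally, Lemma \ref{energy} and Fatou's lemma give $\liminf_jI_{r_j}(X(t-r_j^2))<\infty$ almost surely, for almost every $t$. All these events are jointly measurable in $t$ and the sample point, so Fubini's theorem finishes the proof.
\end{proof}

It is essential that $N$ does not depend on $R$.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{inv}}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Localization.} Fix a compact set $F\subset D_q$ and let $m=1+8\sup_{\xi_*\in F}\|g_{\xi_*}\|$. Take $\tau,\delta_0,C_0$ from Proposition \ref{remove} and fix $\delta\in(0,\delta_0]$. For $l\in\mathbb N$, let $\mathcal N_{t,l}$ be the set of those $\xi\in\mathcal S_t^+$ for which either $\xi\in\mathcal S_t^-$ or
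\begin{equation}\label{dens}
\int_{B_{r/2}(\xi)}(1-\chi(t))>C_0\delta r^n\quad\text{for all }r<1/l .
\end{equation}
We claim that almost surely, for almost every $t$,
\begin{equation}\label{claim}
\Hs(\mathcal N_{t,l}\cap F)=0\quad\text{for all }l.
\end{equation}
We can cover $F$ by finitely many compact sets $F'\subset F$ such that $|g-1|\le\delta/16$ in a neighbourhood of $F'$, for some $g=g_{\xi_*}$ with $\xi_*\in F$. It suffices to treat one such set $F'$.

\textbf{Step 2: Covering.} Fix a path, a time $t$ and a number $N$ as in Lemma \ref{recur}. Let $R\in\mathbb N$, and let $r<1/l$ be small and satisfy \eqref{good}. Put $s=t-r^2$ and $A=Rr$. Choose a maximal $r/4$-separated set $\{\xi_k\}\subset F'$. Call $k$ \emph{bad} if
\[
\int_{B_{4r}(\xi_k)}i_r(X(s))>\delta^2\rho R\,r^{n+1}.
\]
The balls $B_{4r}(\xi_k)$ have bounded overlap, and $\int_Di_r(X(s))\le Nr^2$. So the number of bad indices is at most $CNr^{1-n}/(\delta^2\rho R)$, with $C=C(n)$.

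Suppose that $k$ is not bad, and apply the scaling \eqref{scale} with $\xi_0=\xi_k$. The new latent heat $\rho/(Rr)$ exceeds $1/\delta$ for small $r$. By \eqref{good}, $|\tilde L|\le m$ and $|\nabla\tilde L|,|\Delta\tilde L|\le mr\le\delta$. Conditions (H2) and (H3) follow from \eqref{good} and the choice of $g$. Condition (H4) says precisely that $k$ is not bad. So Proposition \ref{remove} applies.

In case (a), $X\le\rho-A$ on $[t-\tau r^2/8,t]\times B_r(\xi_k)$. By Lemma \ref{short} and the right continuity of $L$, we also have $X\le\rho$ on $B_{r/2}(\xi_k)$ for a short time after $t$. Thus $B_{r/2}(\xi_k)$ does not meet $\mathcal S_t^+$.

In case (b), the same argument shows that $B_{r/2}(\xi_k)$ does not meet $\mathcal S_t^-$. In addition,
\[
\int_{B_r(\xi_k)}(1-\chi(t))\le\rho^{-1}\int_{B_r(\xi_k)}(\rho-X(t))^+\le C_0\delta r^n,
\]
so \eqref{dens} fails at every point of $B_{r/2}(\xi_k)$.

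Hence $\mathcal N_{t,l}\cap F'$ is covered by the balls $B_{r/2}(\xi_k)$ with $k$ bad. Letting $r\to0$ along the scales which satisfy \eqref{good}, we obtain
\[
\Hs(\mathcal N_{t,l}\cap F')\le\frac{CN}{\delta^2\rho R}.
\]
Since $R$ is arbitrary, \eqref{claim} follows.

\textbf{Step 3: Proof of (i) and (ii).} Let $\delta\to0$ along a sequence and exhaust $D_q$ by compact sets. Then \eqref{claim} gives (i), and also $\Hs(\mathcal T_t\cap\mathcal S_t^+\cap D_q)=0$. The process $\rho-X(t/a)$ solves \eqref{eq} with $1/a$ in place of $a$ and with the noise $-L_{t/a}$. This transformation exchanges the two phases. Hence $\Hs(\mathcal T_t\cap\mathcal S_t^-\cap D_q)=0$ as well, which proves (ii).

\textbf{Step 4: Proof of (iii).} A relatively closed $\Hs$-null set does not disconnect a connected open set, so $O\setminus\Gamma_t$ is connected. Its subsets $(O\cap\mathcal S_t^\pm)\setminus\Gamma_t$ are relatively closed and disjoint, and they have positive Lebesgue measure. They cannot cover it, and therefore $O$ meets $\mathcal M_t$.

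Near each point of $\mathcal M_t$ we have $0\le X(t)\le\rho$, and $X(t)=X(s)+L_t-L_s$ for some rational $s<t$. For fixed $s<t$ and $\xi\in D_q$, the random variable $(L_t-L_s)(\xi)$ has no atoms and is independent of $X(s)$. By Fubini's theorem, almost surely, for almost every $t$ and all rational $s<t$, the function $X(s)+L_t-L_s$ takes the values $0$ and $\rho$ only on a null subset of $D_q$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{inv}]
We have derived the assertions of Theorem \ref{main} from countably many conditions on $(x,L,t)$, which are jointly Borel. Let $x$ have law $\mu$ and be independent of $L$. By Fubini's theorem, there is $t>0$ such that these conditions hold on a Borel set of pairs $(x,L)$ of full measure. The image of this set under $(x,L)\mapsto X(t)$ is analytic, and it has full $\mu$-measure by invariance. Each of its elements has the stated properties.
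\end{proof}

\section{Sharp interfaces for pure jump noise}

Throughout this section $L=\ell\one_D$, where $\ell$ is a real c\`adl\`ag path with $\ell_0=0$.

\subsection{Two properties of uniform heating}

If $\sigma$ is a rigid motion, then $X\circ\sigma$ solves the same equation locally. Kato's inequality for $X_\epsilon\circ\sigma-X_\epsilon$ and \eqref{conv} give
\begin{equation}\label{L1}
\int_O\varphi\,(X(t)\circ\sigma-X(t))^+\le\int_O\varphi\,(x\circ\sigma-x)^++\int_0^t\!\!\int_O|\Delta\varphi|\,(\theta\circ\sigma-\theta)^+ .
\end{equation}
Here either $\sigma$ is a translation and $O=\R^n$, or $\sigma$ is the reflection in the boundary of a half-space $O$. The test function $\varphi\ge0$ is such that $\overline O\cap\supp\varphi$ and its image under $\sigma$ lie in $D$. For reflections there is no boundary term, because $X_\epsilon\circ\sigma=X_\epsilon$ on $\partial O$.

The first lemma says that diffusion creates no mush. For $\ell=0$ it is a form of the classical non-increase of the mushy region \cite{GZ}.

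\begin{lem}\label{nomush}
Let $u<v$ and $d={\rm osc}_{[u,v]}\,\ell$. Then $X(u)=X(v)-\ell_v+\ell_u$ on the set $\{d<X(v)<\rho-d\}$.
\end{lem}

\begin{proof}
Suppose that $y-\lambda\Delta\beta(y)=y_0\in L^2(D)$, with $\lambda>0$ and $\beta(y)\in H^1_0(D)$. Then $\beta(y)\in H^2(D)$, so $\Delta\beta(y)=0$ almost everywhere on $\{\beta(y)=0\}$. Hence $y=y_0$ on $\{0<y<\rho\}$. For constant $\ell$, the solution is the $L^1$ limit of iterates of this resolvent, by the Crandall--Liggett formula (see \cite{Bar}). This proves the lemma for constant $\ell$. For step functions it follows by backward induction over the steps.

In general, approximate $\ell$ uniformly on $[u,v]$ by step functions which take values in $\ell([u,v])$ and agree with $\ell$ at $u$ and $v$. Let $X^j$ be the corresponding solutions with $X^j(u)=X(u)$. By \eqref{stab}, $\beta(X^j)\to\theta$ in $L^2$ and $X^j(v)\to X(v)$ in $H^{-1}(D)$. By \eqref{L1} for translations, $(X^j(v))$ is relatively compact in $L^1_{loc}(D)$. So a subsequence converges almost everywhere to $X(v)$, and the assertion passes to the limit.
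\end{proof}

The second lemma uses Alexandrov's reflection method, in the form applied to nearly round free boundaries in \cite{FK}.

\begin{lem}\label{cone}
Assume {\rm(\textbf{C2})} with $0<\varepsilon_0\le1/10$. Let $t\le t_0$ and $\sup_{[0,t]}|\ell|\le t_0$. Then, uniformly in $\ell$,
\begin{equation}\label{unif}
\sup_{[0,t]\times B_{7/4}}|\theta-\beta(x)|\to0\quad\text{as }t_0\to0 .
\end{equation}
If $t_0$ is small, then for every $u\le t$ and every unit vector $e$, the function $X(u)$ is nondecreasing in the direction $e$ on $B_{3/2}\cap\{\xi\cdot e>\varepsilon_0\}$.
\end{lem}

\begin{proof}
Since $\beta(x)$ is continuous, \eqref{unif} follows from Lemma \ref{short}, applied on finitely many small balls with $k$ the essential supremum, or infimum, of $x$ on the ball. In the annulus $5/4<|\xi|<7/4$ we then have $\theta>0$, so $\theta-\ell$ is a bounded solution of the heat equation with $C^1$ initial value. Thus $\nabla\theta\to\nabla\beta(x)$ locally uniformly there. For small $t_0$, the function $f_u=\theta(u)-|\xi|^2+1$ therefore satisfies
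\[
|f_u(\xi)-f_u(\zeta)|\le2\varepsilon_0|\xi-\zeta|\quad\text{if }\ 3/2\le|\xi|\le8/5,\ |\zeta|\le|\xi| .
\]
Here we use the convergence of the gradients when $|\xi-\zeta|\le1/10$, and \eqref{unif} otherwise.

Let $O=\{\xi\cdot e>\lambda\}$ with $\lambda\ge\varepsilon_0$, and let $\sigma$ be the reflection in $\partial O$. For $\xi\in O$ we have $|\xi|^2-|\sigma\xi|^2=2\lambda|\xi-\sigma\xi|$. Hence $\theta\circ\sigma\le\theta$ on $O\cap\{3/2\le|\xi|\le8/5\}$. Similarly $\beta(x)\circ\sigma<\beta(x)$, and so $x\circ\sigma<x$, on $O\cap B_2$. Apply \eqref{L1} with a cut-off supported in $B_{8/5}$ and equal to $1$ on $B_{3/2}$. It gives $X(u)\circ\sigma\le X(u)$ on $O\cap B_{3/2}$. Varying $\lambda$ yields the monotonicity.
\end{proof}

\subsection{Induction over scales}

\begin{prop}\label{sharp}
Let $\eta\in(0,1/2)$. There is $\varepsilon_0=\varepsilon_0(n,a,\eta)>0$ such that for every $x$ satisfying {\rm(\textbf{C2})} there is $t_1>0$ with the following property. If $0<t\le t_1$ and
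\begin{equation}\label{holder}
|\ell_t-\ell_u|\le(t-u)^{\frac12+\eta}\quad\text{for all }u\in[0,t],
\end{equation}
then a hypersurface $\Sigma$ as in Theorem \ref{jump} exists.
\end{prop}

\begin{proof}
We write out the estimates in the water. Those in the ice are the same, with diffusivity $a$. Let $\mathbf e=(0,\dots,0,1)$.

\textbf{Step 1: Constants and geometry.} Let $\Phi$ solve the heat equation, with diffusivity $1$ or $a$, in $B_1\cap\{\zeta_n>0\}$, with zero boundary values and initial value $\one_{B_{1/8}(\mathbf e/2)}$. By Hopf's lemma there is $c_0=c_0(n,a)>0$ such that
\[
\Phi(u,\lambda\mathbf e)\ge c_0\lambda\quad\text{for }u\in[1/2,1],\ \lambda\in[0,1/2].
\]
Fix $\kappa\in(0,1/2)$ with $\kappa^\eta\le c_0/16$, and put $\gamma=\kappa/100$. Choose $\varepsilon_0\le\gamma/100$ with $32n\varepsilon_0^2\le1$. The constants below may depend on these choices, but not on $t$, $\ell$ or the scale. We take $t_1$ small.

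For a point $\xi_0$ with $1/2\le|\xi_0|\le5/4$, use orthonormal coordinates $\zeta$ centred at $\xi_0$ in which $\mathbf e=\xi_0/|\xi_0|$. By Lemma \ref{cone}, on $\{|\zeta|<\varepsilon_0\}$ each $X(u)$, $u\le t$, is nondecreasing in all directions of the cone
\[
\mathcal C=\{\zeta:\ \zeta_n>4\varepsilon_0|\zeta|\}.
\]
Together with \eqref{unif}, this shows that there is a Lipschitz radial graph $\Sigma$ such that $X(t)\le\rho/2$ inside $\Sigma$ and $X(t)>\rho/2$ in the rest of $B_{3/2}$. As $t_1\to0$, $\Sigma$ approaches $\{\beta(x)=0\}$. So $\theta$ tends to $0$ uniformly on $[0,t]$ within distance $3\sqrt t$ of $\Sigma$.

We consider the scales $r=\kappa^j\sqrt t$, $j\ge0$, and write $s=t-r^2$ and $\omega(r)=r^{1+2\eta}$. By \eqref{holder}, $|\ell_u-\ell_t|\le\omega(r)$ on $[s,t]$. We prove the following two statements by induction.

\smallskip\noindent
$({\rm A}_r)$ On $B_{3/2}$, $X(s)$ takes no values in $\big(2\omega(r/\kappa),\,\rho-2\omega(r/\kappa)\big)$.

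\smallskip\noindent
$({\rm B}_r)$ In the coordinates at any $\xi_0\in\Sigma$, for $|\zeta|<3r$, we have $X(s)\ge\rho+r^{1+\eta}$ if $\zeta_n\ge r/4$, and $X(s)\le-r^{1+\eta}$ if $\zeta_n\le-r/4$.

\smallskip
\textbf{Step 2: The front hardly moves.} Assume $({\rm A}_r)$ and write $\omega=\omega(r)$. By Lemma \ref{nomush},
\begin{equation}\label{gap}
X(u)\notin(C\omega,\rho-C\omega)\quad\text{on }B_{3/2},\text{ for all }u\in[s,t].
\end{equation}
Fix $\xi_0\in\Sigma$. Put $Z(u)=X(u)-\ell_u+\ell_t$ and $\bar Z=\psi*Z$, where $\psi$ is a standard mollifier of radius $\gamma r$. Then $\partial_u\bar Z=\Delta\psi*\theta$. By the monotonicity in $\mathcal C$, for $\lambda\in[0,1]$,
\begin{equation}\label{mono}
Z(u,\zeta)\ge\bar Z(u,\lambda r\mathbf e)\quad\text{if }|\zeta|<3r,\ \zeta_n\ge(\lambda+2\gamma)r .
\end{equation}
The ball $B_{\gamma r}(2\gamma r\mathbf e)$ lies in $\mathcal C$, hence outside $\Sigma$. So $\bar Z(t,2\gamma r\mathbf e)\ge\rho-C\omega$ by \eqref{gap}. On $[s,t]$ the value of $\bar Z$ at this point changes by at most $C\sup|\theta|$, the supremum being taken over the same ball, and this is small by Step 1. Thus $\bar Z(u,2\gamma r\mathbf e)\ge3\rho/4$. By \eqref{mono} and \eqref{gap},
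\begin{equation}\label{half}
X(u)\ge\rho-C\omega\quad\text{if }|\zeta|<3r,\ \zeta_n\ge4\gamma r,\ u\in[s,t].
\end{equation}

This starts the induction. For $r=\sqrt t$ we have $s=0$, and $({\rm A}_r)$ holds because $\{\beta(x)=0\}\cap B_2$ is a null set. By \eqref{half}, $\beta(x)\ge0$ for $\zeta_n\ge4\gamma r$. Since $\partial_{\zeta_n}\beta(x)\ge1$, we get $\beta(x)\ge r/8$ for $\zeta_n\ge r/4$. This gives $({\rm B}_r)$ when $t_1$ is small.

From now on we assume $({\rm A}_r)$ and $({\rm B}_r)$, and put $s'=t-\kappa^2r^2\ge s+r^2/2$.

\textbf{Step 3: Proof of $({\rm B}_{\kappa r})$.} On the set in \eqref{half} we have $|\theta-(Z-\rho)|\le C\omega$. Therefore, on the half-ball $\{|\zeta-5\gamma r\mathbf e|\le r,\ \zeta_n\ge5\gamma r\}$ and for $u\in[s,t]$,
\[
|(\partial_u-\Delta)\bar Z|=|\Delta\psi*(\theta-Z+\rho)|\le C\omega r^{-2},\qquad\bar Z-\rho\ge-C\omega .
\]
By $({\rm B}_r)$, $\bar Z(s)-\rho\ge r^{1+\eta}-\omega$ on $B_{r/8}\big((\frac12+5\gamma)r\mathbf e\big)$. Comparison with the rescaled function $\Phi$ gives, for $u\in[s',t]$,
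\[
\bar Z\big(u,(5\gamma+\kappa/8)r\mathbf e\big)-\rho\ge\frac{c_0\kappa}8r^{1+\eta}-C\omega\ge2(\kappa r)^{1+\eta}-C\omega .
\]
Now $\omega/r^{1+\eta}=r^\eta$ is small, and $7\gamma+\kappa/8\le\kappa/4$. So \eqref{mono} yields
\begin{equation}\label{growth}
X(u)\ge\rho+(\kappa r)^{1+\eta}\quad\text{if }|\zeta|<3r,\ \zeta_n\ge\kappa r/4,\ u\in[s',t].
\end{equation}
With its counterpart in the ice, this contains $({\rm B}_{\kappa r})$.

\textbf{Step 4: Proof of $({\rm A}_{\kappa r})$.} Suppose that $({\rm A}_{\kappa r})$ fails. By the symmetry of the phases we may assume that
\[
E=\{\xi\in B_{3/2}:\ \rho/2\le X(s',\xi)<\rho-2\omega\}
\]
has positive measure. By Lemma \ref{nomush} and \eqref{gap},
\begin{equation}\label{stuck}
\rho-C\omega\le X(u)<\rho\quad\text{on }E,\text{ for all }u\in[s,s'].
\end{equation}
By $({\rm B}_r)$, radial monotonicity and \eqref{unif}, $\theta(s)\ne0$ at radial distance more than $r/4$ from $\Sigma$. So $E$ has a point of density $\xi_1$ which, in the coordinates at some $\xi_0\in\Sigma$, equals $\lambda\mathbf e$ with $|\lambda|\le r/4$.

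Let $G_1=\mathcal C\cap B_2$ and $G=\xi_1+rG_1$. Since $E$ has positive measure in every neighbourhood of $\xi_1$, monotonicity extends the lower bound in \eqref{stuck} to $G$. In particular $\theta=(X-\rho)^+$ on $[s,s']\times G$. Consider the Duvaut transform $w(u)=\int_s^u\theta$ (see \cite{Duv}), which satisfies $\Delta w=X(u)-X(s)-\ell_u+\ell_s$. In $G$ we have $w\ge0$ and, by $({\rm B}_r)$,
\[
\partial_uw-\Delta w\ge X(s)-\rho-2\omega\ge r^{1+\eta}\one_{B_{r/4}(\xi_1+r\mathbf e)}-C\omega .
\]
The maximum principle gives
\begin{equation}\label{wlow}
w(s',\xi_1+r\zeta)\ge r^2\big(r^{1+\eta}h_1(\zeta)-C\omega\,h_2(\zeta)\big),\qquad\zeta\in G_1,
\end{equation}
where $h_1=\int_0^{1/2}e^{u\Delta}\one_{B_{1/4}(\mathbf e)}\,du$ and $h_2=(-\Delta)^{-1}\one$ are formed with the Dirichlet Laplacian of $G_1$.

Let $H$ be the positive harmonic function in $\mathcal C$ which vanishes on $\partial\mathcal C$ and is homogeneous of positive degree. The polynomial $P=\zeta_n^2-16\varepsilon_0^2|\zeta|^2$ is positive in $\mathcal C$, vanishes on $\partial\mathcal C$, and satisfies $\Delta P\ge1$. By Hopf's lemma $P\le CH$ on $\partial G_1$, and so $h_2\le CH-P\le CH$ in $G_1$.

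On the other hand, the Dirichlet heat kernel of a bounded Lipschitz domain satisfies $p_u(\zeta,\zeta')\ge c\,\phi(\zeta)\phi(\zeta')$ for $u$ in a compact subset of $(0,\infty)$, where $\phi$ is the first eigenfunction (intrinsic ultracontractivity, \cite{DS}). For $G_1$, separation of variables shows that $\phi/H$ is a positive continuous function of $|\zeta|\in[0,2)$. Hence $h_1\ge cH$ on $G_1\cap B_1$.

Since $\omega/r^{1+\eta}$ is small, \eqref{wlow} now gives $w(s')>0$ on $G\cap B_r(\xi_1)$. This set meets $E$ in positive measure, because $\xi_1$ is a point of density. But $w(s')=0$ on $E$ by \eqref{stuck}. This contradiction proves $({\rm A}_{\kappa r})$.

\textbf{Step 5: Conclusion.} Thus \eqref{growth} and its counterpart in the ice hold for $u=t$, at every scale $r$ and every point of $\Sigma$. By radial monotonicity and \eqref{unif}, $\theta(t)<0$ inside $\Sigma$ and $\theta(t)>0$ in the rest of $B_{3/2}$.
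\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
Choose $p'\in(\max\{1,p\},2)$ and define $\eta$ by $\frac12+\eta=1/p'$. Under (\textbf{C1}), $u^{-1/p'}\ell_u\to0$ almost surely as $u\to0$, by the theorem of Blumenthal and Getoor \cite{BG}. The reversed process $(\ell_t-\ell_{(t-u)-})_{u\le t}$ has the law of $(\ell_u)_{u\le t}$. Hence the probability of \eqref{holder} tends to $1$ as $t\to0$, and Proposition \ref{sharp} gives the result.
\end{proof}

\end{document}
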